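\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\kk{{\Bbbk}}
\def\cK{{\mathcal K}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{The number of equations of the Rees Algebra of a rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give sharp bounds for the minimal resolution of the Rees Algebra of an arbitrary proper plane parametrization of degree $d\geq5$. If there are $r$ minimal equations, then $d$ is at most the $r$-th Fibonacci number and $r\leq\binom{d-1}2+2$. We also find the exact maximum of every other total Betti number, and a refinement of Halphen type. For $n+1$ binary forms of degree $d$, we show that the largest possible number of equations is $d^2/(2\lfloor n/2\rfloor)+n^2/2+O(d^{3/2}\log d)$, uniformly in $n$. Finally, we prove a conjecture of Cortadellas and D'Andrea on pencils of adjoints.
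\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The implicitization method of Sederberg and Chen \cite{SC95} studies a rational curve through the moving curves that follow its parametrization. Cox \cite{Cox08} identified these with the elements of the defining ideal $\cK$ of a Rees Algebra. Minimal generators of $\cK$ have since been found for several classes of curves, see for instance \cite{CHW08,Bus09,KPU11,CD14,KPU17}, and Cortadellas and D'Andrea \cite{CD15} obtained the whole minimal resolution for monomial plane curves from the Euclidean Algorithm. The first problem in D'Andrea's survey \cite{DA} asks which values the number of minimal generators can take for an \emph{arbitrary} curve. This paper is about the extreme values.

We illustrate the results in degree $8$. Write $\beta_k(\cK)$ for the total Betti numbers of $\cK$, so that $\beta_0(\cK)$ counts minimal generators. By \cite{CD15}, the parametrization
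$$(T_0^8:T_0^5T_1^3:T_1^8)$$
has six minimal equations. Their bidegrees, in the parameters and in the plane coordinates, are
$$(5,1),\ (3,1),\ (2,2),\ (1,3),\ (1,5),\ (0,8).$$
Theorem \ref{lower} says that no proper plane parametrization of degree at least $8$ has fewer, and that any with six has these same bidegrees. Now take
$$(T_0^8:T_0^7T_1+T_0T_1^7:T_1^8).$$
There is one equation of bidegree $(2,1)$, one of bidegree $(0,8)$, and $j$ of bidegree $(7-j,j)$ for $j=1,\dots,6$. The Betti numbers are $(23,51,39,10)$. By Theorem \ref{upper}, none of these four numbers can be exceeded by a rational plane curve of degree $8$.

Earlier work provides the candidates for the extremes. The count $\binom{d-1}2+2$ was obtained in \cite{Bus09,CD14} for curves with a quadratic syzygy and only double points. Madsen \cite{Mad} described, for any curve, the generators whose degree in the parameters is large. Hong, Simis and Vasconcelos \cite{HSV13} bounded the number of equations through multiplicities when the Rees Algebra is almost Cohen--Macaulay. The difficulty in general lies in the generators of small degree in the parameters, for which no description is known. We count them without constructing them. In the plane, we start from their known interpretation as syzygies of a matrix of linear forms, which goes back to Jouanolou (see \cite{Bus09,KPU17}), and apply Boij--S\"oderberg theory. In higher dimension, we use the theorems of Macaulay, Gotzmann and Green to show that many equations force the graph of the parametrization to lie on a surface of small degree.

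The results are stated in Section \ref{main}, and Section \ref{tools} contains the common tools. The three theorems on plane curves are proven in Sections \ref{fib}, \ref{lin} and \ref{halphen}. Section \ref{higher} treats any number of forms, and Section \ref{adj} pencils of adjoints. The examples in Section \ref{examples} show that the upper bounds are sharp.

\section{Statement of the Main Results}\label{main}
Let $\kk$ be an algebraically closed field of any characteristic. Let $u_0,\dots,u_n\in\kk[T_0,T_1]$ be linearly independent forms of degree $d$, with $2\leq n\leq d$. Set $A=\kk[X_0,\dots,X_n]$ and $S=A[T_0,T_1]$, with $\deg T_k=(1,0)$ and $\deg X_k=(0,1)$. The Rees Algebra of $\langle u_0,\dots,u_n\rangle$ is $R=S/\cK$, where $\cK$ is the kernel of
$$S\to\kk[T_0,T_1,Z],\qquad X_k\mapsto u_kZ.$$
We call $\varphi=(u_0:\dots:u_n)$ \emph{proper} if the $u_k$ have no common factor and $\varphi$ is birational onto its image $\cC\subset\P^n$. Then $\cK$ is the ideal of the graph $\Gamma\subset\P^1\times\P^n$. When $n=2$, the syzygies of the $u_k$ have a basis $p,q\in\cK$ of bidegrees $(\mu,1)$ and $(d-\mu,1)$, with $1\leq\mu\leq d/2$. All constants implied by $O(\cdot)$ are absolute.

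Our first result is an analogue of Lam\'e's theorem on the Euclidean Algorithm. Let $F_0=0$, $F_1=F_2=1,\dots$ be the Fibonacci numbers.

\begin{theorem}\label{lower}
Let $\varphi$ be a proper plane parametrization and $r=\beta_0(\cK)$. Then $d\leq F_r$. If $d=F_r$, the minimal generators have bidegrees $(F_{r-k},F_k)$, $k=1,\dots,r$. For every $r\geq4$, equality is attained by a monomial curve.
\end{theorem}

For plane curves $\beta_k(\cK)=0$ when $k\geq4$, and the other four Betti numbers are maximized simultaneously.

\begin{theorem}\label{upper}
Let $\varphi$ be a proper plane parametrization of degree $d\geq5$, and set $e=\binom{d-3}2$. Then
$$\beta_0(\cK)\leq\tbinom{d-1}2+2,\quad \beta_1(\cK)\leq3e+4d-11,\quad \beta_2(\cK)\leq3e+2d-7,\quad \beta_3(\cK)\leq e.$$
The first bound is attained if and only if $\mu=2$ and all singular points of $\cC$ have multiplicity two. In that case all four are attained. Such curves exist for every $d\geq5$.
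\end{theorem}

As with Halphen's bound for the genus of a space curve, the estimate improves if $\Gamma$ lies on no surface of small degree.

\begin{theorem}\label{halph}
Let $\varphi$ be a proper plane parametrization. Let $(a,b)$ be the bidegree of a nonzero form in $\cK$ with $a+b$ minimal, and set $\sigma=\max\{b,a-b\}$. Then
$$\beta_k(\cK)\leq\binom3k\frac{d^2}{2\sigma}+O(d^{3/2}),\qquad k=0,1,2,3.$$
For every $\sigma\geq1$ and $d>(\sigma+1)(\sigma+2)$, some $\varphi$ with these invariants has $\beta_k(\cK)\geq\binom3k(d-2\sigma-2)^2/(2\sigma)$ for all $k$.
\end{theorem}

If $\sigma=1$ then $\mu\leq2$, and $\beta_0(\cK)$ is $d+1$, $\lfloor(d+6)/2\rfloor$ or $\binom{d-1}2+2$ by \cite{CHW08,CD14}. So there is a large gap in the possible values: either $\beta_0(\cK)=\binom{d-1}2+2$, or $\beta_0(\cK)\leq d^2/4+O(d^{3/2})$.

The next theorem covers every ideal generated by binary forms of one degree.

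\begin{theorem}\label{cast}
Let $M(d,n)$ be the maximum of $\beta_0(\cK)$ over all choices of $n+1$ linearly independent binary forms of degree $d$. Uniformly for $2\leq n\leq d$,
$$M(d,n)=\frac{d^2}{2\lfloor n/2\rfloor}+\frac{n^2}2+O(d^{3/2}\log d).$$
In particular, $\beta_0(\cK)\leq d^2/2+O(d^{3/2}\log d)$ whatever the number of forms.
\end{theorem}

For a plane curve, let $\mathrm{Adj}_\ell\subset S_{1,\ell}$ be the space of pencils $T_0G_0+T_1G_1$ with $G_0,G_1\in A_\ell$ adjoint to $\cC$ (see Section \ref{adj}). It is conjectured in \cite[Section 2]{CD15} that the dimension of $\cK_{1,\ell}/(\cK_{1,\ell}\cap\mathrm{Adj}_\ell)$ is constant for $\ell\geq d-2$. We prove this and compute the constant.

\begin{theorem}\label{adjoints}
Let $\varphi$ be a proper plane parametrization of degree $d\geq3$, and $x\in A_1$ a form vanishing at no singular point of $\cC$. For $\ell\geq d-3$,
$$\cK_{1,\ell}=x^{\ell-d+3}\,\cK_{1,d-3}\oplus(\cK_{1,\ell}\cap\mathrm{Adj}_\ell).$$
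The dimension of $\cK_{1,d-3}$ is the length of $\varphi_*\cO_{\P^1}(1)/(T_0\cO_\cC+T_1\cO_\cC)$. It is zero if and only if all singular points have multiplicity two.
\end{theorem}

Consequently, the minimal generators of bidegree $(1,\ell)$ with $\ell\geq d-2$ can always be chosen to be pencils of adjoints. This is \cite[Conjecture 3.8]{Cox08} in the wording recalled in \cite{CD15}. The negative results of \cite{CD14,CD15} concern the stronger inclusion $\cK_{1,\ell}\subset\mathrm{Adj}_\ell$, which Bus\'e \cite{Bus09} proved for curves with mild singularities.

\section{Graded pieces of the defining ideal}\label{tools}
Unless stated otherwise, $\varphi$ is proper. Set $\m=\langle T_0,T_1\rangle$. For a bigraded $S$-module $N$, let $N_i=\bigoplus_jN_{i,j}$, a graded $A$-module. As $\cK$ is prime, its minimal generators are irreducible and pairwise coprime. Define
$$J_i=\{G(1,0,X):G\in\cK_i\},\qquad W_i=J_i/J_{i-1},\qquad H_i(j)=\dim(A/J_i)_j,$$
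with $J_{-1}=0$. The $J_i$ form an increasing chain of ideals of $A$. We are free to take $(1:0)$ to be a general point of $\P^1$.

\begin{lemma}\label{slice}
\begin{enumerate}
\item[i)] We have $W_i\cong(\cK/\m\cK)_i$ and $\Tor^S_k(\cK,\kk)_i\cong\Tor_k^A(W_i,\kk)$. Moreover $W_i=0$ for $i>d$.
\item[ii)] $R_i$ has a filtration with quotients $A/J_0,\dots,A/J_i$. We have $H_0(j)\geq H_1(j)\geq\dots\geq1$ and
\begin{equation}\label{hf}
H_0(j)+\dots+H_i(j)=\dim R_{i,j}\leq jd+i+1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cK\cap T_1S=T_1\cK$, we have $\cK/T_1\cK=\bigoplus_iT_0^iJ_i\subset A[T_0]$. So $T_1,T_0$ is a regular sequence on $\cK$, with quotient $\bigoplus_i W_i$. Every $J_i$ is contained in the ideal of the point $\varphi(1:0)$. Equality holds for $i\geq d$, because $u_kX_l-u_lX_k\in\cK$. Finally, $R_i/T_1R_{i-1}=A/J_i$, and $R_{i,j}$ embeds in $\kk[T_0,T_1]_{i+jd}$.
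\end{proof}

The Koszul complex on the variables of $S$ is a double complex. It gives a spectral sequence of bigraded vector spaces
\begin{equation}\label{ss}
\textstyle\bigwedge^lS_{1,0}\otimes\Tor^A_{k-l}(N,\kk)\ \Longrightarrow\ \Tor_k^S(N,\kk),
\end{equation}
and hence
\begin{equation}\label{ssb}
\dim\Tor^S_k(N,\kk)_i\leq\beta_k(N_i)+2\beta_{k-1}(N_{i-1})+\beta_{k-2}(N_{i-2}).
\end{equation}
The following facts are standard, cf.\ \cite{Bus09,KPU17}. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{pair}
Let $n=2$, and let $f,g\in\cK$ be coprime forms of bidegrees $(a,b)$ and $(a',b')$.
\begin{enumerate}
\item[i)] $ab'+a'b\geq d$.
\item[ii)] The module $H^0_\m(S/\langle f,g\rangle)$ is contained in $\cK/\langle f,g\rangle$, and is isomorphic to the kernel of
$$H^2_\m(S)(-a-a',-b-b')\to H^2_\m(S)(-a,-b)\oplus H^2_\m(S)(-a',-b').$$
In $T$-degree $i\geq0$ this is a map
$$A(-b-b')^{(a+a'-1-i)_+}\to A(-b)^{(a-1-i)_+}\oplus A(-b')^{(a'-1-i)_+}$$
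with torsion cokernel.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $V(f,g)$ contains $\Gamma$. Intersecting with the preimage of a general line of $\P^2$ gives i). The inclusion in ii) holds because $\cK$ is prime and $\m\not\subset\cK$. The description as a kernel comes from the Koszul resolution of $\langle f,g\rangle$, since $H^k_\m(S)=0$ for $k\neq2$ and $H^2_\m(S)_i=A^{(-1-i)_+}$. For $i\geq0$ the cokernel is $H^1_\m(S/\langle f,g\rangle)_i$. It vanishes after tensoring with $\kk(X)$, as $f,g$ remain coprime in $\kk(X)[T_0,T_1]$.
\end{proof}

\section{The lower bound}\label{fib}
Let $n=2$. If $1\leq a\leq a'$ in Lemma \ref{pair}, the target of the map vanishes for $i=a'-1$. Hence
\begin{equation}\label{sylv}
\dim(\cK/\langle f,g\rangle)_{a'-1,\,b+b'}\geq a.
\end{equation}
These elements are the classical Sylvester forms of $f$ and $g$.

\begin{proof}[Proof of Theorem \ref{lower}]
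Let $f_1,\dots,f_r$ be minimal generators, of bidegrees $(a_k,b_k)$, with $b_1\leq\dots\leq b_r$. Thus $b_1=b_2=1$, and we take $a_1=d-\mu$ and $a_2=\mu$. The only generator of $T$-degree zero is the implicit equation, say $f_t$, and $b_t=d$.

Fix $2\leq k<t$. Among $f_1,\dots,f_k$ choose two, $f$ and $g$, with the smallest $T$-degrees $a\leq a'$. Call their $X$-degrees $b$ and $b'$. In $T$-degree $a'-1$, the ideal $\langle f_1,\dots,f_k\rangle$ contains only multiples of $f$. By \eqref{sylv}, it does not contain $\cK_{a'-1,b+b'}$. Therefore
\begin{equation}\label{rec}
b_{k+1}\leq b+b'\leq b_k+b_{k-1},
\end{equation}
and $d=b_t\leq F_t\leq F_r$.

Suppose $d=F_r$. Then $t=r$, $b_k=F_k$ for all $k$, and \eqref{rec} consists of equalities. So $f_{k-1},f_k$ have the two smallest $T$-degrees among $f_1,\dots,f_k$, for $2\leq k<r$. Let $2\leq k\leq r-2$. The last statement for $k+1$ gives $a_k\leq a_{k-1}$. In bidegree $(a_{k-1}-1,b_{k+1})$, the ideal $\cK$ is spanned by multiples of $f_k$ and elements of $\kk[T_0,T_1]f_{k+1}$. Thus \eqref{sylv} gives $a_k\leq a_{k-1}-a_{k+1}$.

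It follows that the numbers $c_k=a_kb_{k+1}+a_{k+1}b_k$ satisfy $d=c_1\geq c_2\geq\dots\geq c_{r-2}$. By Lemma \ref{pair}-i) they all equal $d$, so $a_{k-1}=a_k+a_{k+1}$ for $2\leq k\leq r-2$. Also $c_{r-2}=F_r$ forces $a_{r-2}=a_{r-1}=1$. Hence $a_k=F_{r-k}$.

By \cite{CD15}, the curve $(T_0^d:T_0^{d-u}T_1^u:T_1^d)$, with $u<d/2$ coprime to $d$, has $\beta_0(\cK)$ equal to two plus the sum of the quotients in the Euclidean Algorithm for $(d-u,u)$. For $(d,u)=(F_r,F_{r-2})$ this number is $r$.
\end{proof}

\section{The maximal Betti numbers}\label{lin}
In this section and the next, $n=2$. We use the theorem of Eisenbud--Schreyer and Boij--S\"oderberg \cite{ES09,BS12}: the Betti table of a finitely generated graded $A$-module is a positive linear combination of pure tables. The pure table of type $d_0<\dots<d_c$ has as its only nonzero entries
$$\beta_{k,d_k}=\prod_{l\neq k}|d_l-d_k|^{-1},\qquad k=0,\dots,c.$$
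Checking an inequality on pure tables is a familiar way to apply this theorem, see for instance \cite{McC}.

\begin{lemma}\label{BS}
Let $0\to G_1\to G_0$ be the minimal free resolution of the kernel of a graded map $A(-2)^\nu\to A(-1)^h$.
\begin{enumerate}
\item[i)] $\rk G_1\leq h$. If equality holds and $G_0$ is generated in one degree $b$, then $G_1$ is generated in degree $b+1$.
\item[ii)] Let $2\leq b\leq b'$. If $G_0$ has $c$ generators of degree $b$, and $G_1$ has none of degree at most $b'$, then $\rk G_1\leq h-c(b-2)(1-b/b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the cokernel, twisted so that it is generated in degree $0$. It has $h$ generators and linear relations. The last two modules in its minimal resolution are $G_0(1)$, with the summands $A(-1)$ removed, and $G_1(1)$.

Consider the pure tables in a decomposition of its Betti table. For the type $(0,1,x,y)$ we have
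$$\beta_0=\frac1{xy},\qquad \beta_2=\frac1{x(x-1)(y-x)},\qquad\beta_3=\frac1{y(y-1)(y-x)},$$
and so
$$\beta_0-\beta_3=\beta_2\,(x-1)\Big(1-\frac x{y-1}\Big).$$
This is nonnegative, and zero only for $y=x+1$. Shorter types have $\beta_3=0<\beta_0$, and the type $(0,1,x)$ has $\beta_0=\beta_2(x-1)$. Summing gives i), which also covers ii) for $b=2$. For $b\geq3$, the tables with $x=b-1$ contribute $c$ to $\beta_2(M)$. Those of length three have $y\geq b'$, hence $x/(y-1)\leq b/b'$. This gives ii).
\end{proof}

Set $Q=\cK/\langle p,q\rangle$. It is well known that $Q=H^0_\m(S/\langle p,q\rangle)$, see \cite[Section 1]{Bus09}. Let $g_i=\beta_0(Q_i)$ and $s_i=\beta_1(Q_i)$.

\begin{proposition}\label{pieces}
For $0\leq i\leq d-2$, the module $Q_i$ is reflexive of rank $d-1-i-h_i$, where $h_i=(\mu-1-i)_++(d-\mu-1-i)_+$, and
$$s_i\leq h_i,\qquad g_i\leq d-1-i.$$
For $i\geq d-\mu$ we have $Q_i=(\m Q)_i$. Hence $W_i=0$ for $i>d-\mu$. Finally, $\beta_k(W_i)\leq3d$ for all $i$ and $k$.
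\end{proposition}

\begin{proof}
By Lemma \ref{pair}, $Q_i$ is the kernel of a map $A(-2)^{(d-1-i)_+}\to A(-1)^{h_i}$ with torsion cokernel. Lemma \ref{BS} bounds $s_i$, and $g_i=s_i+\rk Q_i$. For $i\geq d-\mu-1$ we have $Q_i=H^2_\m(S)(-d,-2)_i$, and $T_0$ acts surjectively on $H^2_\m(S)$. The last claim follows from \eqref{ssb} for $Q$ and the Koszul resolution of $\langle p,q\rangle$.
\end{proof}

For sharpness we recall a construction of Madsen \cite{Mad}. Set $B=\cK/\langle p\rangle$. The cokernel of $p:\cO_{\P^1}(-\mu)\to\cO_{\P^1}^3$ is a bundle $\cF=\cO(\mu_1)\oplus\cO(\mu_2)$, with $0\leq\mu_1\leq\mu_2$ and $\mu_1+\mu_2=\mu$. Let $\cP=\kk[T_0,T_1,w_1,w_2]$ with $\deg w_l=(-\mu_l,1)$, so that $\cP_{i,j}=H^0((\Sym^j\cF)(i))$.

\begin{lemma}\label{madsen}
For $i\geq\mu-1$ we have $B_i=(q\cP)_i$. If $\mu_1\geq1$ and $i>\mu$, then $W_i$ is annihilated by $X_0,X_1,X_2$, and has as a basis the elements $qw_1^kw_2^l$ with $\mu_1k+\mu_2l=d-\mu-i$.
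\end{lemma}

\begin{proof}
The first claim follows by taking sections in the exact sequences
$$0\to A_{j-1}\otimes\cO(i-\mu)\xrightarrow{p}A_j\otimes\cO(i)\to(\Sym^j\cF)(i)\to0,$$
$$0\to(\Sym^{j-1}\cF)(i+\mu-d)\xrightarrow{q}(\Sym^j\cF)(i)\to\cO(i+jd)\to0.$$
For $i>\mu$ we get $W_i=(q\cP/\m q\cP)_i$. If $\mu_1\geq1$, the $X_k$ map into $\m\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Since $p$ is a minimal generator, $\cK$ and $B$ have the same Betti numbers apart from that generator. By Proposition \ref{pieces}, only $T$-degrees $i\leq d-\mu$ contribute. We have $B_i=Q_i$ for $i<d-\mu$. The module $B_{d-\mu}$ is free, with a basis formed by $q$ and $\mu-1$ elements of $X$-degree $2$ which lie in $\m B$. In \eqref{ss}, these $\mu-1$ elements cancel against terms of homological degree $1$. Setting $s=\sum_i s_i$, $g=\sum_{i<d-\mu}g_i$ and $g'=\sum_{i<d-\mu-1}g_i$, we obtain
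\begin{equation}\label{four}
\beta_0(\cK)\leq g+2,\quad\beta_1(\cK)\leq s+2g-\mu+1,\quad\beta_2(\cK)\leq2s+g',\quad\beta_3(\cK)\leq s.
\end{equation}

If $\mu=1$, each $Q_i$ with $i\leq d-2$ is reflexive of rank one, hence free. Then \eqref{four} gives $(d+1,2d-2,d-2,0)$, strictly below the stated bounds.

Let $\mu\geq2$, and put $\delta=\binom{d-1}2=e+2d-5$. As $Q_0$ is generated by the implicit equation, $g_0=1$ and $s_0=0$. Proposition \ref{pieces} gives
$$g\leq1+\delta-\tbinom\mu2,\qquad g'\leq1+\delta-\tbinom{\mu+1}2,\qquad s\leq\tbinom{\mu-1}2+\tbinom{d-\mu-1}2\leq e.$$
So the Betti numbers are at most $(\delta+2,\ e+2\delta-1,\ 2e+\delta-2,\ e)$, which are the stated bounds. The first inequality is strict if $\mu\geq3$.

Let $\mu=2$. The case $\mu_1=0$ means that the coefficients of $X_0,X_1,X_2$ in $p$ are linearly dependent. By \cite[Sections 2 and 3]{CD14}, this happens exactly when $\cC$ has a point of multiplicity greater than two, and then $\beta_0(\cK)=\lfloor(d+6)/2\rfloor<\delta+2$.

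It remains to prove equality when $\mu_1=\mu_2=1$. For $1\leq i\leq d-3$, Lemma \ref{madsen} shows that $B_i$ begins in degree $d-1-i$, where its dimension is $d-1-i$. Hence $g_i=d-1-i$, all generators have this degree, and $s_i=h_i$. By Lemma \ref{BS}-i), all relations have degree $d-i$.

Thus the terms of \eqref{ss} coming from $B_1,\dots,B_{d-3}$ and $q$ have total degree $d-1+k$ in homological degree $k$, and cannot cancel each other. They have $X$-degree less than $d$, so they cannot cancel the terms coming from $B_0$, which have bidegree $(k,d)$ in homological degree $k$. The only cancellation in $T$-degrees at most $d-2$ is therefore the one already counted, and all four bounds are attained. An example for each $d$ is given in Section \ref{examples}.
\end{proof}

\section{A bound of Halphen type}\label{halphen}

\begin{lemma}\label{tail}
Let $f,g\in\cK$ be coprime, of $X$-degrees $b,b'$ and $T$-degrees at most $i_0$, where $1\leq i_0\leq d$. Then
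$$\sum_{i>i_0}\beta_k(W_i)\leq\binom3k\Big(\frac{b(b+b')^2}2+(b+b')d-\dim R_{i_0-1,b'-1}\Big).$$
\end{lemma}

\begin{proof}
As $(1:0)$ is general, $\bar f=f(1,0,X)$ and $\bar g=g(1,0,X)$ form a regular sequence in $J_{i_0}$. Set $j=b+b'-2$, and consider the submodule $W_i'=(W_i)_{>j}$ and the quotient $W_i''=W_i/W_i'$. We have $\beta_k(W_i'')\leq\binom3k\dim W_i''$ and
$$\sum_{i>i_0}\dim W_i''\leq\sum_{l\leq j}\dim(A/\bar fA)_l\leq b(b+b')^2/2.$$

For a general linear form $z$, the ring $A/\langle\bar f,\bar g,z\rangle$ vanishes in degrees above $j$. So for $i>i_0$, the module $(A/J_{i-1})_{\geq j}$ is generated over $\kk[z]$ by $H_{i-1}(j)$ elements. The same holds for its submodule $W_i'$. Hence the kernel and cokernel of $z$ on $W_i'$ have dimension at most $H_{i-1}(j)$, and the Koszul complex gives $\beta_k(W_i')\leq\binom3kH_{i-1}(j)$. By \eqref{hf},
$$\sum_{i_0<i\leq d}H_{i-1}(j)\leq(j+1)d-\dim R_{i_0-1,j}.$$
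We conclude because $j\geq b'-1$ and $R$ is a domain.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{halph}]
By Proposition \ref{pieces} we may take $d$ large. Let $f\in\cK$ be the given form of bidegree $(a,b)$. It is irreducible. By \eqref{hf},
\begin{equation}\label{count}
\cK_{i,j}\neq0\quad\mbox{if } j\geq1 \mbox{ and } (i+1)(j+3)>2d.
\end{equation}
Hence $a+b\leq D:=\lceil\sqrt{8d}\rceil$, and so $a\geq1$. Any $O(D)$ values of $i$ contribute $O(d^{3/2})$ to $\sum_i\beta_k(W_i)$, by Proposition \ref{pieces}, and may be discarded.

\emph{Case $a\geq2b$}, so that $\sigma=a-b$. Let $b'$ be minimal such that some $g\in\cK_{a,b'}$ is not a multiple of $f$. Then $\cK_{a-1,b'-1}=0$, so $\dim R_{a-1,b'-1}=a\binom{b'+1}2$, and \eqref{hf} gives $b'\leq2d/a$. In Lemma \ref{tail} with $i_0=a$, the expression in parentheses is at most
$$\Big(b'd-\frac{\sigma b'^2}2\Big)+b^2b'+\frac{b^3}2+bd\ \leq\ \frac{d^2}{2\sigma}+2bd+\frac{b^3}2.$$
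This is the required bound.

\emph{Case $a<2b$}, so that $\sigma=b$. If $b=1$ then $\mu=1$, and we have seen that the Betti numbers are $O(d)$. Let $b\geq2$. Lemma \ref{pair}-i) for $f$ and $p$ gives $\mu>d/b-2$. So for $i\leq d/b-D$ we have $\cK_i=Q_i$, of rank $i+1$, and $h_i=d-2-2i$.

Let $a\leq i\leq d/b-D$, and set $z=d-ib\geq bD>ab$. Let $b'$ be the least degree of an element of $\cK_i$ not divisible by $f$. Lemma \ref{pair}-i) gives $b'\geq z/a\geq bD/a>b$. Below degree $b'$, the module $\cK_i$ equals the free module $fS_{i-a}$. So it has $i-a+1$ minimal generators of degree $b$, and no relation of degree at most $b'$. By Lemma \ref{BS}-ii),
$$s_i+a\leq d-2-2i+a-(i-a+1)(b-2)\Big(1-\frac aD\Big)\leq z+ab+\frac{ad}D.$$
The module $\cK_i/fS_{i-a}$ has a free resolution of length at most one, with ranks $s_i+a$ and $s_i$. There are at most $d/b$ such values of $i$, and $a<2b$, so the numbers $s_i+a$ add up to at most $d^2/(2b)+O(d^{3/2})$. Applying \eqref{ssb} to $\cK/\langle f\rangle$, we get
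$$\sum_{i\leq d/b-D}\beta_k(W_i)\leq\binom3k\frac{d^2}{2b}+O(d^{3/2}).$$

Finally let $i_0=\lfloor d/b\rfloor+D$, which is at most $d$. As $b\leq D$ and $D^2>d$,
$$\dim(S/fS)_{i_0,D}\geq(i_0+1)\big(b(D-b/2)+1\big)>Dd+i_0+1.$$
So some $g\in\cK_{i_0,D}$ is coprime to $f$. By Lemma \ref{tail}, the degrees $i>i_0$ contribute $O(d^{3/2})$. Only $O(D)$ values of $i$ remain.
\end{proof}

\section{Curves in higher dimension}\label{higher}
Here $n$ is arbitrary. We set $D=\lceil\sqrt d\rceil$ and $j_1=4D$.

We need three classical results \cite[Theorems 4.2.10, 4.3.3 and 4.2.12]{BH}. Let $J\subset A$ be a homogeneous ideal and $j\geq1$. Write $H=\dim(A/J)_j$ as $\sum_k\binom{k+m_k}k$, the sum being over $k=j,j-1,\dots,k_0\geq1$, with $m_j\geq m_{j-1}\geq\dots\geq0$.
\begin{itemize}
\item (Macaulay) $\dim(A/J)_{j+1}\leq H^{\langle j\rangle}:=\sum_k\binom{k+m_k+1}{k+1}$, with equality if $J$ is generated by a lexicographic segment of degree $j$.
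\item (Gotzmann) If equality holds and $J$ is generated in degrees at most $j$, then the same equality holds in every higher degree.
\item (Green) For a general linear form $z$, $\dim(A/\langle J,z\rangle)_j\leq\sum_k\binom{k+m_k-1}k$. The right side is a nondecreasing function of $H$.
\end{itemize}

\begin{lemma}\label{growth}
\begin{enumerate}
\item[i)] If $H\leq\binom{j+m}m$, then $H^{\langle j\rangle}\leq\big(1+\frac m{j+1}\big)H$.
\item[ii)] If $H<\binom{j+3}3$, the quotients of $A/J$ by one, two and three general linear forms have dimensions at most $18H/j$, $6H/j^2$ and $0$ in degree $j$.
\item[iii)] If $1\leq H<\binom{j+2}2$, the second of these dimensions is zero. The first, $\eta$, satisfies $\eta\leq j$ and $\eta(j-\eta/2)\leq H-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), take a lexicographic ideal in $m+1$ variables attaining Macaulay's bound. Count the pairs $(v,X_l)$ with $v$ a standard monomial of degree $j+1$, weighted by the exponent of $X_l$ in $v$. Since $v/X_l$ is standard whenever the weight is positive, we get $(j+1)H^{\langle j\rangle}\leq(j+m+1)H$.

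In ii), all $m_k\leq2$. Let $\lambda_l$ be the number of indices with $m_k=l$. Repeated use of Green's theorem bounds the three dimensions by $\lambda_2(j+1)+\lambda_1$, $\lambda_2$ and $0$. We have $\lambda_1\leq j$ and $H\geq\lambda_2j^2/6$. If $\lambda_2=0$ and $H\geq1$, as in iii), then $H\geq1+\lambda_1(j-\lambda_1/2)$. Both claims follow.
\end{proof}

\begin{lemma}\label{cut}
Let $M$ be a finitely generated graded module over a polynomial ring, $y_1,\dots,y_c$ independent linear forms, and $M^{(k)}=M/\langle y_1,\dots,y_k\rangle M$. If $M^{(c)}_j=0$ for $j\geq j_1$, then
$$\sum_{j>j_1}\beta_{1,j}(M)\leq c\dim M_{j_1}+\sum_{k=1}^{c-1}\sum_{j>j_1}\dim M_j^{(k)}.$$
\end{lemma}

\begin{proof}
Koszul homology gives $\beta_{1,j+1}(M)\leq\beta_{1,j+1}(M^{(1)})+\dim(0:_My_1)_j$, where $M^{(1)}$ is resolved over the ring modulo $y_1$. The last term equals $\dim M_j-\dim M_{j+1}+\dim M^{(1)}_{j+1}$. Sum over $j\geq j_1$ and repeat. At the end, $\beta_{1,j+1}(M^{(c)})=0$ because $M^{(c)}_j=0$.
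\end{proof}

\begin{proposition}\label{ranges}
Consider the minimal generators of $\cK$, with bidegrees $(i,j)$.
\begin{enumerate}
\item[i)] At most $n^2/2+O(d^{3/2}\log d)$ of them have $j\leq j_1$.
\item[ii)] For each $i$, there are $O(d\log d)$ with $j>j_1$.
\item[iii)] Let $i_0\geq D$, and let $j_2$ be the least $j\geq j_1$ such that $V(\cK_{i_0,j})$ has finite general fiber over $\P^1$. The number of generators with $i>i_0$ and $j>j_1$ is at most
\begin{equation}\label{sum}
\sum_{j_1<j<j_2}\frac{jd+2-\dim R_{1,j}}{j-\sqrt d}+O(d^{3/2}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
i) The generators of $X$-degree $j$ number at most $\sum_i\dim(W_i)_j\leq\dim A_j$. For $j=1,2$ this gives $n^2/2+O(d)$ in total. For $j\geq2$, let $m=\max\{3,\lceil16\sqrt d/j\rceil\}$. Then
$$\binom{j+m}m\geq\binom{j+3}3\prod_{k=4}^m\frac{k+2}k\geq\frac{j^3m^2}{120}\geq jd+1\geq H_i(j).$$
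By Macaulay's theorem, $J_i$ has at most $H_i(j)^{\langle j\rangle}-H_i(j+1)$ minimal generators of degree $j+1$. Sum over $i\leq d$, using Lemma \ref{growth}-i) and $\dim R_{d,j}\leq\dim R_{d,j+1}$. The result is at most $\frac m{j+1}\dim R_{d,j}\leq m(d+1)$. Summing over $2\leq j<j_1$ gives $O(d^{3/2}\log d)$.

ii) Let $i\leq d$, and let $z,y,x$ be general linear forms. Since $z$ is regular on $R_i$, the minimal generators of $\cK_i$ are counted by $\beta_1(M)$, where $M=R_i/zR_i$ is resolved over $A/zA$. For $j\geq j_1$ we have $H_k(j)\leq jd+1<\binom{j+3}3$. Lemmas \ref{slice}-ii) and \ref{growth}-ii) give
$$\dim M_{j_1}=O(d),\qquad\dim(M/yM)_j\leq18d/j,\qquad(M/\langle y,x\rangle M)_j=0.$$
The middle dimension is zero for $j>18d$. Now apply Lemma \ref{cut}.

iii) The number $j_2$ exists, because the equations of $\cC$ and a form of $T$-degree one given by an inverse of $\varphi$ cut out a curve. Let $i\geq D$ and $j\geq j_1$. By Lemma \ref{slice}-ii), $H_i(j)-1\leq jd/(i+1)\leq j\sqrt d$. So Lemma \ref{growth}-iii) applies, and $\eta_i(j)=\dim(A/\langle J_i,z\rangle)_j$ satisfies
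$$\eta_i(j)\leq2\sqrt d,\qquad\eta_i(j)\leq\frac{H_i(j)-1}{j-\sqrt d}.$$
By Lemma \ref{cut}, $J_i$ has at most $2H_i(j_1)+\sum_{j>j_1}\eta_i(j)$ minimal generators of degree above $j_1$. By \eqref{hf}, the first terms add up to $O(d^{3/2})$ for $i_0<i\leq d$, and
$$\sum_{i>i_0}\eta_i(j)\leq\frac{jd+2-\dim R_{1,j}}{j-\sqrt d}\leq2d.$$

It remains to show that $\eta_{i_0}(j)=0$ for $j\geq j_2+2\sqrt d$. As $(1:0)$ and $z$ are general, $A/\langle(J_{i_0})_{j_2},z\rangle$ is Artinian. Its dimension in degree $j_2$ is at most $2\sqrt d\leq j_2$. Since $H^{\langle j\rangle}=H$ for $H\leq j$, the theorems of Macaulay and Gotzmann force its Hilbert function to decrease strictly from $j_2$ until it vanishes.
\end{proof}

\begin{lemma}\label{surface}
Assume $j_1<d$. Let $Y\subset V(\cK_{D,j_1})$ be an irreducible surface dominating $\P^1$. Then $\Gamma\subset Y$, and the image $\bar Y$ of $Y$ in $\P^n$ is a nondegenerate surface.
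\end{lemma}

\begin{proof}
Take a general $t\in\P^1$, and then a general linear projection $\pi$ to $\P^2$. It is birational on $\cC$ and is a morphism on the curve $Y_t$. The closure $Y'$ of the image of $Y$ in $\P^1\times\P^2$ is a surface, with fiber $\pi(Y_t)$ over $t$. By \eqref{count} for $\pi\circ\varphi$, some irreducible form $g$ of bidegree at most $(D,j_1)$ vanishes on the image of $\Gamma$. Since $g\in\cK$, it vanishes on $Y$, so $Y'=V(g)$. Thus $\pi(\varphi(t))\in\pi(Y_t)$.

The center of $\pi$ has codimension three, so it misses the cone over $Y_t$ with vertex $\varphi(t)$. Hence $\varphi(t)\in Y_t$, and $\Gamma\subset Y$. If $\bar Y=\cC$, then $g$ would be the equation of $\pi(\cC)$, of degree $d>j_1$. So $\bar Y$ is a surface containing $\cC$.
\end{proof}

A nondegenerate surface $\bar Y$ has degree at least $n-1$. If its degree is at least $m$, where $m\in\{n-1,n\}$, the Hilbert function $h$ of a general linear section of codimension two satisfies $h(0)=1$, $h(1)=n-1$ and $h(k)\geq m$ for $k\geq2$. Therefore
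\begin{equation}\label{castel}
\dim(A/I_{\bar Y})_j\geq\sum_{k=0}^j(j-k+1)h(k)\geq mj^2/2+1.
\end{equation}
Surfaces of minimal degree need separate treatment when $n$ is even.

\begin{proposition}\label{scroll}
In Lemma \ref{surface}, suppose that $n\geq4$ is even, $\bar Y$ has degree $a=n-1$, and $Y\to\bar Y$ is birational. Then $\cK$ has at most $d^2/n+O(d^{3/2}\log d)$ minimal generators of $X$-degree above $j_1$.
\end{proposition}

\begin{proof}
As $n\neq5$, del Pezzo's classification \cite{EH87} shows that $\bar Y$ is a rational normal scroll of type $(a_1,a_2)$, with $a_1+a_2=a$, $a_1\geq0$ and $a_2\geq n/2$. It is normal, and $\bar A=A/I_{\bar Y}$ is Cohen--Macaulay. The quotient $\tau=T_1/T_0$ is a rational function on $\bar Y$, whose restriction to $\cC$ is the inverse of $\varphi$.

Suppose first that $\tau$ is constant on the lines of the ruling. This is the situation of \cite{KPU11}. Since $\tau|_\cC$ has degree one, $\tau$ is a parameter for the ruling and $\cC$ is a section. Then $I_Y$ is generated in $X$-degrees at most two, and $S/I_Y$ is the part of nonnegative $T$-degree of $\kk[T_0,T_1,w_1,w_2]$, where $\deg w_l=(-a_l,1)$. The ideal $\cK/I_Y$ is the corresponding part of a principal ideal $\langle g\rangle$, with $\deg g=(d-a,1)$. So its generators of positive $T$-degree may be taken among the $gw_1^kw_2^l$ with $a_1k+a_2l\leq d$. If $a_1=0$, only $k=0$ is needed. If $a_1\geq1$, there are $d^2/(2a_1a_2)+O(d)$ such elements, and $2a_1a_2\geq2(n-2)\geq n$. Proposition \ref{ranges}-ii) takes care of $T$-degree zero.

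Otherwise, write $\tau=f_1/f_0$, where $f_0,f_1\in H^0(\cO_{\bar Y}(P))$ vanish on no common curve and $P$ is a Weil divisor. Let $L$ be the hyperplane class and $b=P\cdot L$. We claim that $b\geq a_2$, and that for $j\geq b$ the sheaf $\cO(jL-P)$ has no $H^1$ and is globally generated on the smooth locus. If $a_1\geq1$, then $L=E+a_2\rho$, where $E$ is the negative section and $\rho$ the ruling. As $P$ is nef and $P\cdot\rho\geq1$, we get $b\geq a_2$ and $P\cdot E,\,P\cdot\rho\leq b$. So $jL-P$ is nef on a Hirzebruch surface, which gives the claim. If $a_1=0$, then $\bar Y=\P(1,1,a)$, $L=\cO(a)$ and $P=\cO(b)$. Forms of degree less than $a$ involve only the two variables of weight one, so $b\geq a$. On this surface $H^1(\cO(k))=0$ for all $k$, and the claim follows again.

For $i\geq1$, the substitution $T_l\mapsto f_l$ gives an exact sequence
\begin{equation}\label{pencil}
0\to\cO(-P)^i\xrightarrow{\ T_1f_0-T_0f_1\ }\cO^{i+1}\to\cO(iP).
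\end{equation}
Indeed, it is exact off a finite set, and both $\cO(-P)^i$ and the kernel are reflexive. Hence $(I_Y)_i\subset\m I_Y$ for $i\geq2$, and
$$\dim(S/I_Y)_{i,j}=h^0(jL)+i\big(h^0(jL)-h^0(jL-P)\big)\geq\frac{aj^2}2+i+1+i\sum_{k=1}^j\min\{k+1,b\}.$$
Here we used that the term in parentheses is the Hilbert function of a curve of degree $b$. In bidegree $(D,j_1)$ we have $I_Y=\cK$, so \eqref{hf} gives $b\leq2\sqrt d$. The same comparison shows that
\begin{equation}\label{exist}
\cK_{i,j}\neq(I_Y)_{i,j}\quad\mbox{if }j\geq b\mbox{ and }\frac{aj}2+ib-\frac{ib^2}{2j}>d.
\end{equation}

Let $2\leq i\leq d/b$. Let $\mathcal N\subset\cO(iP)$ be the sheaf associated to $(\cK/I_Y)_i$. It agrees with $\cO(iP-\cC)$ off a finite set. The module $N=\bigoplus_jH^0(\mathcal N(j))$ has depth at least two. By \eqref{pencil} and the claim, it agrees with $(\cK/I_Y)_i$ in degrees $j\geq b$. So $\beta_0(N)$ bounds the number of minimal generators of $W_i$ of degree above $j_1$.

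Put $z=d-ib$, and let $j$ be the least integer greater than $2z/a+\sqrt{bd/a}+b$. By \eqref{exist}, there is a nonzero $v\in N_j$. The quotient $N/\bar Av$ has depth at least two and dimension at most two. So it is zero or Cohen--Macaulay, and its number of generators is at most its multiplicity $L\cdot(jL+iP-\cC)=aj-z$. Thus
$$\beta_0(N)\leq z+\sqrt{abd}+ab+a+1.$$
Since $a\leq2b\leq4\sqrt d$, the sum over these $i$ is at most $d^2/(2b)+O(d^{3/2})$, and $2b\geq n$.

Now let $i_0=\lfloor d/b\rfloor+D$. The remaining $i\leq i_0$ are covered by Proposition \ref{ranges}-ii). The equations of $\bar Y$ and the forms $(T_1f_0-T_0f_1)H^0(j_1L-P)$ confine $V(\cK_{i_0,j_1})$ to the union of $Y$ and a curve. We have $i_0b>d+b(D-1)$ and $i_0b^2/(2j_1)\leq3bD/8$, so \eqref{exist} shows that $\cK_{i_0,j_1}$ does not vanish on $Y$. Hence $j_2=j_1$ for this $i_0$, and Proposition \ref{ranges}-iii) leaves only $O(d^{3/2})$ further generators.
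\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{cast}]
Removing a common factor from the $u_k$ does not change $\cK$. By L\"uroth's theorem, we can then write $u_k=u_k'(v_0,v_1)$, with $v_0,v_1$ coprime forms and $(u'_0:\dots:u_n')$ proper. Since $\kk[T_0,T_1]$ is free over $\kk[v_0,v_1]$, the ideal $\cK$ is extended from the corresponding ideal for the $u_k'$. Neither operation increases $d$, so we may assume $\varphi$ proper. By Theorem \ref{upper} and Proposition \ref{ranges}-i), ii), we may also assume that $n\geq3$ and $d$ is large.

Apply Proposition \ref{ranges} with $i_0=D$. We only have to bound the sum in \eqref{sum}. If it is not empty, $V(\cK_{D,j_2-1})$ contains a surface $Y$ as in Lemma \ref{surface}, and $\cK_{i,j}\subset I_Y$ for $i\leq D$ and $j<j_2$. By \eqref{castel},
$$\dim R_{1,j}\geq H_0(j)+1\geq mj^2/2+2\qquad(j<j_2),$$
with $m=n-1$ always, and with $m=n$ if $\deg\bar Y\geq n$. The outer inequality also holds with $m=n$ if $Y\to\bar Y$ is not birational. Indeed, then $T_1/T_0\notin\kk(\bar Y)$, so $\dim R_{1,j}\geq2\dim(A/I_{\bar Y})_j$. The sum in \eqref{sum} is therefore at most
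$$\sum_{j_1<j\leq2d/m}\Big(d-\frac{mj}2\Big)\Big(1+\frac{2\sqrt d}j\Big)\leq\frac{d^2}m+O(d^{3/2}\log d).$$
This suffices except in the situation of Proposition \ref{scroll}, where that result applies. The last assertion of the theorem follows because $d^2/(n-1)+n^2/2$ is convex in $n$ for $3\leq n\leq d$.
\end{proof}

\section{Adjoints}\label{adj}
Let $n=2$, $d\geq3$ and $\delta=\binom{d-1}2$. We recall from \cite{Gor52} that the conductor $\mathfrak c$ of $\varphi_*\cO_{\P^1}$ into $\cO_\cC$ has colength $\delta$ in $\cO_\cC$ and $2\delta$ in $\varphi_*\cO_{\P^1}$. So it is defined on $\P^1$ by a binary form $\Delta$ of degree $(d-1)(d-2)$. A form $G\in A$ is \emph{adjoint} to $\cC$ if it lies locally in $\mathfrak c$, that is, if $\Delta$ divides $G(u)=G(u_0,u_1,u_2)$. This is equivalent to the definition by multiplicities at infinitely near points used in \cite{CD15}.

\begin{proof}[Proof of Theorem \ref{adjoints}]
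As $d(d-3)<\deg\Delta$, no nonzero form of degree $d-3$ is adjoint. Since $\dim A_{d-3}=\delta$, the map $A_{d-3}\to\cO_\cC/\mathfrak c$, $G\mapsto G/x^{d-3}$, is bijective. So every $G\in S_{1,\ell}$ can be written uniquely as
$$G=x^{\ell-d+3}G'+G'',\qquad G'\in S_{1,d-3},\quad G''\in\mathrm{Adj}_\ell.$$
Suppose $G\in\cK$. Then $\Delta$ divides $G'(T,u)$, because it is coprime to $x(u)$. But $G'(T,u)$ has degree $d(d-3)+1=\deg\Delta-1$, so it vanishes. Hence $G'$ and $G''$ lie in $\cK$, which proves the decomposition.

The same degree count shows that $\cK_{1,d-3}$ is the kernel of the map $S_{1,d-3}\to H^0(\cO_{V(\Delta)}(1))$ sending $G$ to $G(T,u)/x(u)^{d-3}$. Both spaces have dimension $2\delta$, so the kernel and cokernel have equal dimension. The cokernel is the space of sections of $\varphi_*\cO(1)/(T_0\cO_\cC+T_1\cO_\cC)$. By Nakayama's lemma, it vanishes exactly when $T_0,T_1$ span the sections of $\cO(1)$ on every fiber of $\varphi$. This means that every fiber has length at most two, and the length of a fiber is the multiplicity of the point.
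\end{proof}

For the curve $(T_0^{10}:T_0^7T_1^3:T_1^{10})$, the length counts the nonnegative integers outside $\Sigma\cup(\Sigma+1)$ for the semigroups $\Sigma=\langle3,10\rangle$ and $\Sigma=\langle7,10\rangle$. This gives $3+13=16$. The value $17$ in the arXiv text of \cite{CD15} comes from counting $9$ among the values of $3\beta_1+10\beta_2<9$.

\section{Further examples}\label{examples}
We finish with the examples announced in Theorems \ref{upper}, \ref{halph} and \ref{cast}.

For $\sigma\geq1$ and $d\geq2\sigma+2$, let
$$\varphi_\sigma=\big(T_0^d:\ T_0^{d-1}T_1+T_0^\sigma T_1^{d-\sigma}:\ T_1^d\big).$$
The fiber over $(1:0:0)$ is one reduced point, so $\varphi_\sigma$ is proper. The form
$$p=T_1^{\sigma+1}X_0-T_0T_1^\sigma X_1+T_0^{\sigma+1}X_2$$
is a syzygy with coprime entries, so $\mu=\sigma+1$. The substitution
$$(X_0,X_1,X_2)\mapsto(T_0w_1,\ T_1w_1+T_0^\sigma w_2,\ T_1^\sigma w_2)$$
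kills $p$ and defines a surjection $\cO^3\to\cO(1)\oplus\cO(\sigma)$. Hence $(\mu_1,\mu_2)=(1,\sigma)$. In particular, $\varphi_1$ attains all the bounds of Theorem \ref{upper}. For any $\sigma$, Lemmas \ref{slice} and \ref{madsen} give
$$\beta_k(\cK)\geq\binom3k\,\#\{(l_1,l_2)\in\mathbb Z_{\geq0}^2:l_1+\sigma l_2<d-2\mu\}\geq\binom3k\frac{(d-2\sigma-2)^2}{2\sigma}.$$
If $d>(\sigma+1)(\sigma+2)$, Lemma \ref{pair}-i) shows that $p$ is, up to a scalar, the only form of least total degree in $\cK$. This completes the proof of Theorem \ref{halph}.

Now let $2\leq n\leq d$, $b=\lfloor n/2\rfloor$ and $m=\lfloor(d-1)/b\rfloor$. Every $\cK$ has at least $\binom{n+2}2-2d-1\geq n^2/2-2d$ minimal generators of bidegree $(0,2)$. If $m=1$, then $d=2b$, and this already gives the lower bound in Theorem \ref{cast}.

Assume $m\geq2$, and give $U=\kk[T_0,T_1,w_1,w_2]$ the standard bigrading. If $n$ is odd, let $V=U_{1,b}$. If $n$ is even, let $V\subset U_{1,b}$ be spanned by
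$$T_0w_1^b,\qquad T_1w_1^b+T_0w_2^b,\qquad T_1w_2^b$$
and the monomials divisible by $w_1w_2$. In both cases $\dim V=n+1$ and $U_{1,0}V=U_{2,b}$. Sending the $X_k$ to a basis of $V$ gives maps $S_{i,j}\to U_{i+j,bj}$, which are onto for $i\geq1$ by induction on $j$.

The substitution $(w_1,w_2)=(T_0^m,T_1^m)$ turns this basis into $n+1$ independent forms of degree $bm+1$. We multiply them by a common factor to reach degree $d$. Their ideal $\cK$ is the preimage of $\langle g\rangle$, where $g=T_1^mw_1-T_0^mw_2$. So $\cK_{i,j}$ maps to zero for $i+j<m$, and onto $gU_{0,bj-1}$ for $i+j=m$ with $i,j\geq1$. Hence there are at least $bj$ minimal generators of bidegree $(m-j,j)$, for $1\leq j<m$. Adding the quadrics and using $bm\geq d-b$, we get
$$M(d,n)\geq b\binom m2+\frac{n^2}2-2d\geq\frac{d^2}{2b}+\frac{n^2}2-4d,$$
which completes the proof of Theorem \ref{cast}. For odd $n$ these examples are monomial: up to the common factor, the ideal is $\langle T_0,T_1\rangle\langle T_0^m,T_1^m\rangle^b$.

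\end{document}
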